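\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^N\setminus\{0\}}
\newcommand{\Dp}{\Delta_{\vec p}}
\newcommand{\W}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Isolated singularities and the very singular solution of the anisotropic $p$-Laplace equation with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the isolated singularities of nonnegative solutions of
$\sum_i\partial_i(|\partial_iu|^{p_i-2}\partial_iu)=u^q$ in dimension $N\ge2$. The harmonic mean $\bar p$ of the exponents is at most $N$, and $\max p_i-1<q_c:=N(\bar p-1)/(N-\bar p)$. All $q>0$ are allowed, and the $p_i$ may lie on both sides of $2$.

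For $\max p_i-1<q<q_c$ we prove that there is exactly one nontrivial scale-invariant solution in $\Rp$, the Very Singular Solution $V$. A singularity is then removable, or asymptotic to a fundamental solution, or such that $u-V$ is bounded. The last type disappears for smaller $q$, and only the first remains for larger $q$. This is the anisotropic counterpart of the theorem of Friedman and V\'eron. We also find all solutions in $\Rp$, and show that $V$ gives the behaviour at infinity, in relative error, of exterior solutions with positive data.
\end{abstract}

\section{Introduction}

This paper deals with elliptic equations in which absorption competes with a diffusion that has a different homogeneity in each space direction. The isotropic model is
\[
\operatorname{div}(|\nabla u|^{p-2}\nabla u)=u^q,\qquad 1<p\le N .
\]
Its isolated singularities were classified by V\'eron \cite{V81} for $p=2$ and by Friedman and V\'eron \cite{FV} for general $p$. For $p-1<q<N(p-1)/(N-p)$, a positive singular solution behaves either like a multiple of the fundamental solution or like the explicit solution $c\,|x|^{-p/(q+1-p)}$.

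We study the same question for the anisotropic equation
\begin{equation}\label{E}
\Dp u:=\sum_{i=1}^N\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)=u^q\qquad\mbox{in }\Omega\setminus\{0\}.
\end{equation}
Here $\Omega\subset\R^N$ is an open neighbourhood of the origin, $N\ge2$, $u\ge0$, $q>0$ and $1<p_1\le\dots\le p_N$. Put
\[
\frac1{\bar p}=\frac1N\sum_i\frac1{p_i},\qquad q_c=\frac{N(\bar p-1)}{N-\bar p}\quad(q_c=\infty\mbox{ if }\bar p=N).
\]
Our standing assumptions are

\smallskip
\qquad (H1)\qquad $\bar p\le N$,

\qquad (H2)\qquad $p_N-1<q_c$.
\smallskip

\noindent Condition (H1) gives points zero capacity. Condition (H2) is automatic for $\bar p=N$, and otherwise reads $p_N<\bar p(N-1)/(N-\bar p)$. It is the range in which fundamental solutions of $\Dp$ are constructed \cite{CV}. When $q>p_N-1$ it is no restriction, since all singularities are removable if it fails, see Section \ref{s.com}.

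Skrypnik \cite{Sk} proved removability for $q\ge q_c$. For $q<q_c$, which is the range where singularities exist, we know of no classification and of no uniqueness result for the strongest singularity. The isotropic proofs use radial solutions, the Harnack inequality, $C^{1,\alpha}$ estimates and the strong comparison principle. Here there is no radial reduction, and the operator is degenerate or singular wherever a single partial derivative vanishes. Moreover, a constant multiple of a solution need not be a subsolution or a supersolution.

\head{Brief outline.} Sections \ref{s.pre} and \ref{s.bar} contain the basic tools, among them the fundamental solutions $\Phi_k$, which satisfy $-\Dp\Phi_k=k\delta_0$. Section \ref{s.weak} treats the singularities of that size. In Section \ref{s.vss} we prove existence and uniqueness of the Very Singular Solution (VSS), $V$, for $p_N-1<q<q_c$. Up to constants, it is the minimum of the $N$ one-dimensional singular solutions.

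The main result is Theorem \ref{main}. It says that a singularity which is not removable satisfies
\[
u/\Phi_k\to1\ \mbox{ for some }k\in(0,\infty),\qquad\mbox{or}\qquad u=V+O(1),\qquad\mbox{as }x\to0 .
\]
The first behaviour occurs exactly when $q<q_c$, and the second exactly when $p_N-1<q<q_c$. Section \ref{s.tail} shows that $V$ also governs the decay at infinity. Earlier work and the origin of the techniques are discussed in Section \ref{s.hist}, and Section \ref{s.com} collects further comments. The proofs use no regularity theory for $\Dp$.

\subsection{Exponents and scaling}

Products of vectors are taken componentwise, and $\lambda^{\sigma}=(\lambda^{\sigma_1},\dots,\lambda^{\sigma_N})$. A vector $\rho$ with positive entries is \emph{adapted} to $\mu>0$ if $\Lambda=\rho_i^{p_i}\mu^{1-p_i}$ does not depend on $i$. In that case
\begin{equation}\label{scale}
\Dp\big[\mu^{-1}u(\rho x)\big]=\Lambda\,(\Dp u)(\rho x).
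\end{equation}
With $p_i'=p_i/(p_i-1)$, we set
\begin{equation}\label{exp}
\theta=\frac1{q_c},\qquad \sigma_i=\frac{1-\theta(p_i-1)}{p_i},\qquad b_i=\frac{q+1-p_i}{p_i},\qquad \alpha=q-\sum_ib_i .
\end{equation}
Conditions (H1) and (H2) say that $\theta\ge0$ and $\sigma_1\ge\dots\ge\sigma_N>0$. Since $\sum_i1/p_i=1+\theta\sum_i1/p_i'$, we have
\[
\sum_i\sigma_i=1,\qquad \alpha=(1-q\theta)\sum_i\frac1{p_i'} .
\]
For all $A,\lambda>0$ the vector $A\lambda^{-\sigma}$ is adapted to $A\lambda^\theta$. Two other cases of \eqref{scale} are
\[
T_tu(x)=t^{-1}u(t^{-b}x),\qquad S_Au(x)=A\,u(x/A).
\]
The first preserves the equation. The second turns a solution into a solution of $\Dp W=A^{-1-q}W^q$, hence into a supersolution if $A\ge1$.

\subsection{Notation}

We write $X_i(u)=|\partial_iu|^{p_i-2}\partial_iu$. For a vector $r$ with nonnegative entries,
\[
Q(r)=\{|x_i|<r_i\ \mbox{for all }i\},\qquad O(r)=\{|x_i|>r_i\ \mbox{for all }i\}.
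\]
A property holds \emph{on shrinking shells} if it holds in a neighbourhood of $\partial Q(r^n)$ for a sequence $r^n\to0$ of vectors with positive entries. Inequalities between functions hold almost everywhere, and suprema, infima and limits at a point are essential ones. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\section{Preliminaries on weak solutions}\label{s.pre}

Let $\W(D)$ be the class of $u\in L^\infty_{loc}(D)$ with $\partial_iu\in L^{p_i}_{loc}(D)$ for all $i$. A \emph{solution} in $D$ is a nonnegative $u\in\W(D)$ such that
\[
\int \big(X(u)\cdot\nabla\varphi+u^q\varphi\big)\,dx=0
\]
for all compactly supported $\varphi\in\W(D)$. By mollification, smooth $\varphi$ suffice. Subsolutions and supersolutions are also nonnegative, and satisfy this with $\le$ and $\ge$ for $\varphi\ge0$. A function of any sign in $\W(D)$ is called \emph{subharmonic} if $\Dp u\ge0$ weakly, and \emph{superharmonic} if $\Dp u\le0$.

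Subsolutions are subharmonic, and nonnegative superharmonic functions are supersolutions. Adding a positive constant preserves supersolutions. If $u$ is a subsolution and $M\ge0$, then so is $(u-M)_+$: test with $\varphi\min\{1,(u-M)_+/\delta\}$ and let $\delta\to0$.

Let $R(x)=\sum_i|x_i|^{p_i}$ and $\eta_n=\min\{1,\log_+(n^2R)/\log n\}$. These functions vanish near $0$ and tend to $1$ elsewhere. Since $|\partial_iR|^{p_i}\le CR^{p_i-1}$ and $|\{R<t\}|=Ct^{N/\bar p}$, (H1) gives
\begin{equation}\label{cap}
\int|\partial_i\eta_n|^{p_i}\le C(\log n)^{1-p_i}\to0 .
\end{equation}

We say that $u\le v$ \emph{on} $\partial D$ if, for each $\delta>0$, the function $(u-v-\delta)_+\chi_D$ is of class $\W$ near $\partial D$. This local condition holds where $\limsup(u-v)\le0$ from inside $D$, and on flat pieces where $(u-v)_+$ has zero trace.

\begin{lemma}[Comparison]\label{comp}
Let $D$ be bounded and open, and let $u\le v$ on $\partial D$. Then $u\le v$ in $D$ in each of these cases:

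{\rm(i)} near $\overline D$, $u$ is a subsolution and $v$ a supersolution, or $u$ is subharmonic and $v$ superharmonic;

{\rm(ii)} $0\in D$, $u$ is a subsolution near $\overline D$, and $v$ is a supersolution there except at the origin.
\end{lemma}

\begin{proof}
Let $d=(u-v-\delta)_+\chi_D$. In case (i), testing with $d$ gives $\nabla d=0$, so $d=0$. In case (ii), $d$ is bounded because $v\ge0$. Testing with $d\eta_n^s$, $s=p_N$, gives
\[
\int_{\{d>0\}}\big(X(u)-X(v)\big)\cdot\nabla(u-v)\,\eta_n^s\le C\sum_i\int_{\{d>0\}}\big(|\partial_iu|+|\partial_iv|\big)^{p_i-1}\eta_n^{s-1}|\partial_i\eta_n| .
\]
The left side is at least $\frac12\sum_i\int_{\{d>0\}}|\partial_iv|^{p_i}\eta_n^s-C$. By Young's inequality and \eqref{cap}, this sum is bounded in $n$. By H\"older's inequality the right side then tends to zero, and again $\nabla d=0$.
\end{proof}

The Dirichlet problem in a bounded set $D$, with data $f\ge0$ of class $\W$ near $\overline D$, is solved by minimizing $\int_D\big(\sum_i|\partial_iu|^{p_i}/p_i+|u|^{q+1}/(q+1)\big)$ among the Sobolev functions equal to $f$ outside $D$. Truncation shows that the minimizer is nonnegative and bounded. Test functions vanishing outside $D$ are admissible for it, so part (i) applies to it as well.

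If $u\ge0$ is subharmonic and $0\le\eta\le1$ is a Lipschitz cutoff, testing with $u\eta^{p_N}$ gives
\begin{equation}\label{cac}
\sum_i\int|\partial_iu|^{p_i}\eta^{p_N}\le C\sum_i\int u^{p_i}|\partial_i\eta|^{p_i}.
\end{equation}
This has two standard consequences. First, by \eqref{cap}, \emph{a solution of \eqref{E} that is bounded near $0$ is a solution in $\Omega$}. Second, \emph{a locally uniformly bounded sequence of solutions has a subsequence converging a.e.\ to a solution}. Indeed, Rellich's theorem gives a limit $u$, and testing with $(u_n-u)\eta$ shows that the gradients converge locally in measure.

When $q>p_N-1$, all $b_i$ are positive and we put $\|x\|=\max_i|x_i|^{1/b_i}$. Thus $\|t^bx\|=t\|x\|$.

\begin{lemma}[Keller--Osserman bound]\label{KO}
Let $q>p_N-1$. A subsolution in $z+Q(t^{-b})$ satisfies $u\le Ct$ in $z+\frac12Q(t^{-b})$. A subsolution in $\Rp$ satisfies $u\le C/\|x\|$, and a subsolution outside a compact set does so for large $|x|$. The constants depend only on $\vec p$ and $q$.
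\end{lemma}

\begin{proof}
By translation and scaling, take $z=0$ and $t=1$. The function $W=K\sum_i(1-|x_i|^{p_i'})^{-1/b_i}$ blows up on the boundary of the cube, and
\[
X_i(W)=C_iK^{p_i-1}x_i\,(1-|x_i|^{p_i'})^{1-q/b_i}.
\]
Hence $\Dp W\le C\sum_iK^{p_i-1-q}W^q\le W^q$ for large $K$, and $u\le W$. For the other claims take $t=C/\|z\|$, with $C$ so large that $t^{-b_j}\le|z_j|/2$ for an index $j$ realizing $\|z\|$.
\end{proof}

\section{The fundamental solution and some barriers}\label{s.bar}

\noindent{\bf 1. The fundamental solution.} We use a function of the max-type form that Byun and Kim \cite{BK} employ as a barrier, with the constants chosen so that it solves $\Dp\Phi=0$ exactly. Let $h(s)=s^\theta/\theta$ if $\theta>0$ and $h(s)=\log s$ if $\theta=0$. For $x\ne0$ put
\begin{equation}\label{Phi}
\Phi(x)=\max_{s>0}\,\{h(s)-P(x,s)\},\qquad P(x,s)=\sum_i\frac1{p_i'}(\sigma_is)^{p_i'-1}|x_i|^{p_i'} .
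\end{equation}
Let $\zeta_i(x,s)=p_i^{-1}\sigma_i^{p_i'-1}|s^{\sigma_i}x_i|^{p_i'}$. Since $p_i'-1=\theta+p_i'\sigma_i$,
\[
P=s^\theta\sum_i(p_i-1)\zeta_i,\qquad \partial_sP=s^{\theta-1}\sum_i\zeta_i .
\]
So the maximum is attained at the unique root $s=w(x)$ of $\sum_i\zeta_i=1$. The function $w$ is $C^1$ in $\Rp$, and
\begin{equation}\label{w}
w(\lambda^{-\sigma}x)=\lambda w(x),\qquad w\asymp\min_i|x_i|^{-1/\sigma_i},\qquad |\{w>s\}|=\omega/s,
\end{equation}
where $\omega=|\{w>1\}|$. If $\theta>0$, then $\Phi=\theta^{-1}w^\theta\sum_ip_i\sigma_i\zeta_i\asymp w^\theta$ and $\Phi(\lambda^{-\sigma}x)=\lambda^\theta\Phi(x)$. If $\theta=0$, then $\Phi=\log w+O(1)$.

Differentiating \eqref{Phi} at the maximum point, we find
\[
X_i(\Phi)=-\sigma_i\,w\,x_i .
\]
By \eqref{w}, $\sum_i\sigma_ix_i\partial_iw=-w$. Together with $\sum_i\sigma_i=1$, this gives $\Dp\Phi=0$ in $\Rp$. Therefore $\int X(\Phi)\cdot\nabla\xi$ has the same value for all compactly supported $\xi\in\W(\R^N)$ equal to $1$ near $0$. For $\xi=\chi(w)$ the value is $\int w^2\chi'(w)\,dx=\omega$.

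For $k>0$ we define
\[
\Phi_k=S_A\Phi,\qquad A=(k/\omega)^{1/(N-1)} .
\]
Then $\int X(\Phi_k)\cdot\nabla\xi=k$ for all such $\xi$, and $\Phi_k\to0$ locally uniformly in $\Rp$ as $k\to0$. Since $\Phi$ decreases in each $|x_i|$, its scaling properties give, for $k'=B^{N-1}k>k$,
\begin{equation}\label{ratio}
B\le\liminf_{x\to0}\frac{\Phi_{k'}}{\Phi_k}\le\limsup_{x\to0}\frac{\Phi_{k'}}{\Phi_k}\le B^{1+\theta/\sigma_N}.
\end{equation}

\head{2. A singular subsolution.}

\begin{lemma}\label{sub}
Let $q<q_c$ and $k>0$. There is a continuous subsolution $Z_k$ in $\Rp$, vanishing outside any prescribed neighbourhood of $0$, such that $Z_k\le\Phi_k$ near $0$ and $Z_k/\Phi_k\to1$ at $0$.
\end{lemma}

\begin{proof}
Fix $0<\gamma<\min\{1-q\theta,\min_ip_i'\sigma_i\}$ and put
\[
\kappa(s)=\frac1{1+s^{-\gamma}},\qquad \tilde h(s)=\int_1^s\tau^{\theta-1}\kappa(\tau)\,d\tau,\qquad \Psi(x)=\max_{s>0}\{\tilde h(s)-P(x,s)\}.
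\]
The function $\kappa^{-1}\sum_i\zeta_i$ has positive $s$-derivative and runs from $0$ to $\infty$. So the maximum is attained at the unique root $\tilde w(x)$ of $\sum_i\zeta_i=\kappa$, which is $C^1$. As $x\to0$ we have $\tilde w\to\infty$, hence $\tilde w/w\to1$. Moreover $\tilde h/h\to1$ at infinity and $\tilde h\le h$ on $[1,\infty)$. Thus $\Psi/\Phi\to1$, and $\Psi\le\Phi$ near $0$.

As before, $X_i(\Psi)=-\sigma_i\tilde wx_i$. Let $B=\sum_ip_i'\sigma_i\zeta_i(x,\tilde w)$ and $g=\tilde w\kappa'(\tilde w)=\gamma\tilde w^{-\gamma}\kappa^2$. Then $g<\gamma\kappa<B\le C$. Differentiating the equation that defines $\tilde w$ gives $\sum_i\sigma_ix_i\partial_i\tilde w=-\tilde wB/(B-g)$. Hence
\[
\Dp\Psi=\frac{\tilde w\,g}{B-g}\ge c\,w^{1-\gamma}\qquad\mbox{near }0 .
\]
Since $\Psi^q=o(w^{1-\gamma})$, the function $S_A\Psi$, with $A=(k/\omega)^{1/(N-1)}$, is a subsolution near $0$. It is bounded above away from $0$. Take $Z_k=(S_A\Psi-C)_+$ with $C$ large.
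\end{proof}

\head{3. A growth lemma.}

\begin{lemma}\label{growth}
There are $\ve\in(0,1)$ and $L>3$, depending only on $\vec p$, with the following property. Let $\rho$ be adapted to $\mu$, and let $v\le H$ be subharmonic in $z+Q(L\rho)$. If $v\le H-\mu$ in $\prod_i(z_i+\rho_i,z_i+3\rho_i)$, then $v\le H-\ve\mu$ in $z+Q(\rho)$.
\end{lemma}

\begin{proof}
By \eqref{scale} we may take $z=0$, $\rho_i=\mu=1$ and $H=0$. Fix $k$ so small that $|\Phi_k|\le1/4$ on $\{1/2\le|x|_\infty\le3\}$, and let $m$ be the minimum of $\Phi_k$ on this set. Choose $c\in(m-1/2,m)$ larger than the limit of $\Phi_k$ at infinity, which is $0$ or $-\infty$. With $e=(2,\dots,2)$, the set
\[
D=\{x:\ \Phi_k(x-e)>c,\ |x-e|_\infty>1/2\}
\]
is bounded and contains $(-1,1)^N$. Take $L>3$ with $\overline D\subset(-L,L)^N$. Then $v\le c-\Phi_k(\cdot-e)$ on $\partial D$, hence in $D$. The claim follows with $\ve=m-c$.
\end{proof}

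We apply the lemma, reflected if necessary, at every $z\notin Q(r+L\rho)$. For $v$ subharmonic in $\Rp$ and $r$ with positive entries, this gives
\begin{equation}\label{slab}
v\le H\mbox{ outside }Q(r),\quad v\le H-\mu\mbox{ in }O(\rho)\quad\Longrightarrow\quad v\le H-\ve\mu\mbox{ outside }Q(r+L\rho).
\end{equation}

\head{4. A barrier across the coordinate hyperplanes.} The linearization of $\Dp$ at $\Phi_k$ is degenerate or singular on these hyperplanes. The next lemma replaces the strong comparison principle.

\begin{lemma}\label{hopf}
Let $k>0$, $0<c_0<1/4$, let $a$ have positive entries, and put
\[
\phi(x)=\sum_i\big(|x_i/a_i|^{p_i'}-1\big)^4,\qquad \psi=e^{-\beta\phi}-e^{-\beta(N-1/2)} .
\]
If $\beta$ is large, then $\Phi_k-\tau\psi$ is superharmonic in $\{c_0<\phi<N-1/4\}$ for all small $\tau>0$.
\end{lemma}

\begin{proof}
Use the variables $y_i=|x_i|^{p_i'}/p_i'\ge0$. If $f$ is a smooth function of $y$ with all $f_{y_i}<0$, then $X_i(f)=-x_i(-f_{y_i})^{p_i-1}$ is $C^1$ in $x$, and
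\[
\Dp f=-\sum_i(1+p_i'y_i\partial_{y_i})(-f_{y_i})^{p_i-1}.
\]
The set $K=\{y\ge0:\ c_0\le\phi\le N-1/4\}$ is compact. It contains neither the origin, where $\phi=N$, nor the point $y^0$ that corresponds to $a$. By \eqref{Phi} and the implicit function theorem, $\Phi_k$ is smooth in $y$ on $K$, up to the faces $y_i=0$, and $(\Phi_k)_{y_i}<0$. Therefore, uniformly on $K$,
\[
\Dp(\Phi_k-\tau\psi)=-\tau\mathcal L\psi+O(\tau^2),\qquad \mathcal L\psi=\sum_i(1+p_i'y_i\partial_{y_i})(g_i\psi_{y_i}),
\]
where $g_i=(p_i-1)|(\Phi_k)_{y_i}|^{p_i-2}$ is smooth and positive. Now
\[
e^{\beta\phi}\mathcal L\psi=\beta^2\sum_ip_i'g_i\,y_i\,\phi_{y_i}^2-\beta\mathcal L\phi .
\]
At a point of $K$ where the sum vanishes, each $y_i$ equals $0$ or $y_i^0$, and at least one equals $0$. The indices with $y_i=y_i^0$ do not contribute to $\mathcal L\phi$, because of the fourth power. Those with $y_i=0$ contribute $-4g_i/y_i^0$. So $\mathcal L\phi<0$ at such points. By compactness, $\mathcal L\psi>0$ on $K$ for large $\beta$.
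\end{proof}

\section{Weak singularities}\label{s.weak}

Let $u$ solve \eqref{E}. Fix a cube $Q\Subset\Omega$ centred at $0$ and put
\begin{equation}\label{v}
M=\sup_{Q\setminus\frac12Q}u,\qquad v=(u-M)_+\chi_Q .
\end{equation}
Then $v$ is a subsolution in $\Rp$, and $v\le u\le v+M$ in $Q$.

\head{1. Almost monotonicity.}

\begin{lemma}\label{refl}
For every $r$ with positive entries, $\ \sup_{O(r)}v\le\inf_{Q(r)}v+NM$.
\end{lemma}

\begin{proof}
Fix $i$ and $\ell>0$. Let $x^\ell$ be the reflection of $x$ in $\{x_i=\ell\}$, and let $D=Q\cap\{x_i<\ell\}$. The function $v(x^\ell)$ is a subsolution near $\overline D$. If $x_i<\ell$, then $|x_i^\ell|\ge|x_i|$, so it vanishes in $\{x_i<\ell\}\setminus\frac12Q$. On the hyperplane its trace is $v\le u$. Lemma \ref{comp}(ii) gives $v(x^\ell)\le u(x)$ in $D$, and so $v(x^\ell)\le v(x)+M$ in $\{x_i<\ell\}$. The symmetric statement holds for $\ell<0$.

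By Fubini's theorem, replacing one coordinate by a number of larger modulus increases $v$ by at most $M$, apart from a null set of choices. We do this $N$ times.
\end{proof}

\head{2. The basic alternative.}

\begin{proposition}\label{alt}
Exactly one of the following holds:

{\rm(a)} $u$ is bounded near $0$;

{\rm(b)} $u/\Phi_k\to1$ at $0$ for some $k\in(0,\infty)$;

{\rm(c)} for every $K$, we have $u\ge K\Phi$ on shrinking shells.
\end{proposition}

\begin{proof}
The cases exclude each other. Assume that (c) fails.

\smallskip\noindent{\sc Bound from above.} There are $A\ge2$ and $\lambda_0$ such that
\begin{equation}\label{corner}
v\le A\,h(\lambda)\quad\mbox{in }O(A\lambda^{-\sigma}),\qquad\mbox{for all }\lambda\ge\lambda_0 .
\end{equation}
Otherwise, for every $A\ge2$, Lemma \ref{refl} would give $\lambda_n\to\infty$ with $u\ge Ah(\lambda_n)-NM$ in $Q(2\lambda_n^{-\sigma})$. Near $\partial Q(\lambda_n^{-\sigma})$ we have $\Phi\le Ch(\lambda_n)$ with $C$ independent of $A$, so (c) would hold.

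Put $H(\lambda)=A(h(\lambda)+\lambda^\theta)$. There is $\nu\in(0,1)$ with $H(\lambda)-\ve A\lambda^\theta=H(\nu\lambda)$ for all $\lambda$: take $\nu^\theta=1-\ve\theta/(1+\theta)$ if $\theta>0$, and $\nu=e^{-\ve}$ if $\theta=0$. By \eqref{corner} and \eqref{slab} with $\mu=A\lambda^\theta$, for $\lambda\ge\lambda_0$,
\[
v\le H(\lambda)\mbox{ outside }Q(r)\quad\Longrightarrow\quad v\le H(\nu\lambda)\mbox{ outside }Q(r+LA\lambda^{-\sigma}).
\]
Given $r$ and $\lambda\ge\lambda_0$, we have $v\le H(\nu^{-n}\lambda)$ outside $Q(r)$ for some $n$. Apply the implication $n$ times. The series $\sum_j\nu^{j\sigma_i}$ converge by (H2), so $v\le H(\lambda)$ outside $Q(r+C\lambda^{-\sigma})$, with $C$ independent of $r$ and $\lambda$. Letting $r\to0$ and using \eqref{w}, we get $v\le C\Phi$ near $0$.

\smallskip\noindent{\sc The best constant.} By \eqref{ratio}, the number
\[
k=\inf\{k'>0:\ v\le\Phi_{k'}\mbox{ near }0\}
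\]
is finite. If $v\le\Phi_{k'}$ on shrinking shells, comparison gives
\begin{equation}\label{shell}
v\le\Phi_{k'}+\max_{\partial Q}|\Phi_{k'}|\qquad\mbox{in }Q .
\end{equation}
If $k=0$, we let $k'\to0$ and find $v=0$, which is case (a).

Let $k>0$. By \eqref{ratio}, $\limsup_{x\to0}v/\Phi_k\le1$. By \eqref{ratio}, \eqref{shell} and the minimality of $k$,
\begin{equation}\label{star}
\mbox{there is no $\delta>0$ such that $v\le(1-\delta)\Phi_k$ on shrinking shells.}
\end{equation}
Suppose that (b) fails. Then there are $\delta\in(0,1/2)$ and Lebesgue points $x^n\to0$, off the coordinate hyperplanes, with $v(x^n)\le(1-2\delta)\Phi_k(x^n)$. Put $r^n_i=|x^n_i|$. The box $Q(r^n)$ has positive density at $x^n$, so $\inf_{Q(r^n)}v\le v(x^n)$. Lemma \ref{refl} gives, for large $n$,
\begin{equation}\label{def}
v\le(1-\delta)\Phi_k(r^n)\qquad\mbox{in }O(r^n).
\end{equation}
We show that this contradicts \eqref{star}. Let $\lambda_n=w(r^n)\to\infty$.

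\smallskip\noindent{\sc The case $\theta>0$.} The functions $v_n(x)=\lambda_n^{-\theta}v(\lambda_n^{-\sigma}x)$ are subharmonic, and $v_n\le\Phi_k+o(1)$ uniformly on compact subsets of $\Rp$. Along a subsequence, $\lambda_n^\sigma r^n\to z$ with $w(z)=1$. Choose $a$ with $a_i>z_i$ for all $i$ and $\Phi_k(a)>(1-\delta)\Phi_k(z)$, and let $\phi$ be as in Lemma \ref{hopf}.

For small $c_0$, the set $\{\phi\le3c_0\}$ is a small neighbourhood of the points $(\pm a_1,\dots,\pm a_N)$. By \eqref{def}, we have $v_n\le\Phi_k-\tau$ on it for a small fixed $\tau>0$ and all large $n$. Since $\psi\le1$, Lemma \ref{hopf} and comparison in $\{2c_0<\phi<N-1/2\}$ give, after decreasing $\tau$ if necessary,
\[
v_n\le\Phi_k-\tau\psi+o(1)\qquad\mbox{in }\{\phi<N-1/2\}.
\]
On $\partial Q(a)$ we have $\phi\le N-1$, so $\psi>0$. Hence $v_n\le(1-\delta')\Phi_k$ near $\partial Q(a)$, for a fixed $\delta'>0$ and large $n$. Scaling back, we contradict \eqref{star}.

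\smallskip\noindent{\sc The case $\theta=0$.} Put $\ell_n=\Phi_k(r^n)\asymp\log\lambda_n$, $\mu_n=\delta\ell_n$ and $\rho^n=\mu_n\lambda_n^{-\sigma}$. Then $\rho^n$ is adapted to $\mu_n$ and tends to $0$. Since $r^n\le C\lambda_n^{-\sigma}$ componentwise, \eqref{def} gives $v\le\ell_n-\mu_n$ in $O(\rho^n)$ for large $n$. Also $v\le(1+o(1))\ell_n$ outside $Q(\lambda_n^{-\sigma})$. By \eqref{slab},
\[
v\le(1-\ve\delta+o(1))\,\ell_n\qquad\mbox{outside }Q(2L\rho^n).
\]
Near $\partial Q(3L\rho^n)$ we have $w\ge c\lambda_n\mu_n^{-p_N}$, so $\Phi_k\ge\ell_n-C\log\ell_n$. This again contradicts \eqref{star}.
\end{proof}

\head{3. The Dirac mass.}

\begin{lemma}\label{flux}
In case {\rm(b)} we have $q<q_c$, the functions $u^q$ and $X(u)$ are integrable near $0$, and $-\Dp u+u^q=k\delta_0$ in $\mathcal D'(\Omega)$.
\end{lemma}

\begin{proof}
Let $\xi\in C_c^\infty(\Omega)$ equal $1$ near $0$, and let $k'\ne k$. By \eqref{ratio}, $u-\Phi_{k'}$ has the sign of $k-k'$ in a small punctured ball, and its modulus tends to infinity at $0$. In this ball put $\xi_t=\min\{1,(|u-\Phi_{k'}|-t)_+\}$. For large $t$ this function has compact support in the ball and equals $1$ near $0$. Testing with $\xi-\xi_t$ gives
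\[
\int X(u)\cdot\nabla\xi+\int u^q(\xi-\xi_t)=k'+\int\big(X(u)-X(\Phi_{k'})\big)\cdot\nabla\xi_t .
\]
The last integral is nonnegative if $k'<k$ and nonpositive if $k'>k$. As $t\to\infty$, $\xi_t$ decreases to $0$. Letting then $k'\to k$ from both sides, we find that $u^q$ is integrable near $0$ and
\begin{equation}\label{id}
\int\big(X(u)\cdot\nabla\xi+u^q\xi\big)=k\,\xi(0).
\end{equation}
By \eqref{w}, integrability of $\Phi^q$ near $0$ means $q\theta<1$.

For large $\lambda$, apply \eqref{cac} with a cutoff that is a function of $w/\lambda$. On its support $u\le C\lambda^\theta\log\lambda$ and $|\partial_j\eta|\le C\lambda^{\sigma_j}$. Since $p_j(\theta+\sigma_j)=1+\theta$, we obtain on $\{\lambda<w<2\lambda\}$
\[
\int|\partial_iu|^{p_i}\le C\lambda^\theta(\log\lambda)^{p_N},\qquad \int|X_i(u)|\le C\lambda^{-\sigma_i}(\log\lambda)^{p_N}.
\]
Summing over dyadic $\lambda$ shows that $X(u)$ is integrable near $0$. So \eqref{id} extends from test functions that are constant near $0$ to all test functions.
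\end{proof}

\head{4. Uniqueness and existence.}

\begin{lemma}\label{uniq}
Let $D\ni0$ be bounded and open, and let $u_1,u_2$ be solutions near $\overline D$, except at $0$. Assume that for every $A>1$ we have $u_1\le S_Au_2$ near $0$. If $m\ge0$ and $\limsup u_1\le\liminf u_2+m$ at every point of $\partial D$, then $u_1\le u_2+m$ in $D$.
\end{lemma}

\begin{proof}
Let $\delta>0$. For $A>1$ close to $1$, the supersolution $S_Au_2+m+\delta$ lies above $u_1$ near $0$ and, by compactness, near $\partial D$. So it does in $D$. Let $A\to1$ and $\delta\to0$.
\end{proof}

By \eqref{ratio}, the assumption at the origin holds if $u_j/\Phi_{k_j}\to1$ with $k_1\le k_2$.

\begin{lemma}\label{exist}
Let $q<q_c$ and $k>0$. In every punctured ball centred at $0$ there is a solution with $u/\Phi_k\to1$. If also $q>p_N-1$, there is exactly one such solution $U_k$ in $\Rp$. It is nondecreasing in $k$, and
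\begin{equation}\label{TU}
T_tU_k=U_{kt^{-\alpha}},\qquad\mbox{where }\alpha>0 .
\end{equation}
\end{lemma}

\begin{proof}
Solve the Dirichlet problem in $\{1/n<|x|<R\}$ with data $Z_k$. The solutions lie between $Z_k$ and $\Phi_k+C$, so a subsequence converges to the required solution. If $q>p_N-1$, take $R=n$. Lemma \ref{KO} gives local bounds independent of $n$, and so the upper bound $\Phi_k+C$ still holds in the unit ball.

Solutions in $\Rp$ tend to zero at infinity by Lemma \ref{KO}. Lemma \ref{uniq}, used in large balls, then gives uniqueness and monotonicity. Finally, $T_tU_k\asymp\Phi$ near $0$, so this solution is in case (b). Its Dirac mass is $kt^{-\alpha}$, by Lemma \ref{flux} and a change of variables.
\end{proof}

\section{The Very Singular Solution}\label{s.vss}

In this section $p_N-1<q<q_c$.

\head{1. Symmetry of global solutions.} Let $u$ be a solution in $\Rp$. Apply Lemma \ref{refl} in larger and larger cubes. Then $M\to0$, and we get $\sup_{O(r)}u\le\inf_{Q(r)}u$. At a Lebesgue point $x$ off the coordinate hyperplanes, both sets have positive density when $r_i=|x_i|$. Hence
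\[
u(x)=\sup_{O(|x_1|,\dots,|x_N|)}u .
\]
We use the right side as the representative of $u$ in all of $\Rp$. It is even in each variable, nonincreasing in each $|x_i|$, and lower semicontinuous.

If $T_tu=u$ for all $t$, then $u$ is continuous. Indeed, let $t>1$. Points $z$ close to $x$ satisfy $|z_i|\ge t^{-b_i}|x_i|$ for all $i$, so $u(z)\le u(t^{-b}x)=tu(x)$.

\head{2. Two invariant solutions.} By Lemma \ref{KO}, the limit
\[
\underline V=\lim_{k\to\infty}U_k
\]
is a solution in $\Rp$. By \eqref{TU} it is invariant under all $T_t$.

Next, solve the Dirichlet problem in $\{1/n<|x|<n\}$ with a constant boundary value larger than the bound of Lemma \ref{KO} on the closed annulus. These solutions lie above every subsolution in $\Rp$. A subsequence converges to a solution $\overline V$ with the same property. Being the largest solution, $\overline V$ is also invariant.

Both functions are continuous, and they are positive because they are positive near $0$. By invariance,
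\begin{equation}\label{two}
c/\|x\|\le\underline V\le\overline V\le C/\|x\| .
\end{equation}

\head{3. Uniqueness.} In the isotropic case both functions are radial powers, and the equation determines the constant. Here their profiles are unknown functions of $N-1$ variables. We slide the dilations $S_A\underline V$ down onto $\overline V$, and exclude contact by an energy argument that needs no gradient bound.

\begin{theorem}\label{vss}
We have $\underline V=\overline V=:V$. This function is continuous, even in each variable and nonincreasing in each $|x_i|$. It satisfies $T_tV=V$ and
\begin{equation}\label{min}
V(x)\asymp\min_i|x_i|^{-p_i/(q+1-p_i)} .
\end{equation}
It is the only nontrivial solution in $\Rp$ that is invariant under all $T_t$.
\end{theorem}

\begin{proof}
Write $U=\overline V$. For $A\ge1$ we have $S_A\underline V\ge A\underline V$ by monotonicity. So by \eqref{two} and continuity there is a least $A_0\ge1$ with $S_{A_0}\underline V\ge U$. Suppose that $A_0>1$. For $(1+A_0)/2\le A<A_0$ put
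\[
W=S_A\underline V,\qquad d=(U-W)_+ .
\]
Then $d\not\equiv0$, and $d\to0$ locally uniformly as $A\to A_0$. The constants below do not depend on $A$. Set
\[
m_i=|\partial_iU|+|\partial_iW|,\qquad G_i=|X_i(U)-X_i(W)|\,\chi_{\{d>0\}},
\]
\[
E=\sum_im_i^{p_i},\qquad F=\sum_iG_i|\partial_id| .
\]
For every $p_i>1$ we have the elementary relation $G_i\asymp m_i^{p_i-2}|\partial_id|$ where $\partial_id\ne0$, while $G_i=0$ elsewhere. It gives
\begin{equation}\label{pt}
m_iG_i+m_i^{p_i-1}|\partial_id|\le C(EF)^{1/2}.
\end{equation}

Fix $\eta\in C_c^\infty(\Rp)$ with $0\le\eta\le1$ and $\eta=1$ on $\{1\le\|x\|\le2\}$, and let $K$ be its support. The functions $d$, $F$ and $Ed^2$ satisfy $f(t^{-b}x)=t^jf(x)$ with $j=1$, $q+1$ and $q+3$, respectively. Finitely many dilates of $\{1\le\|x\|\le2\}$ cover $K$. So for each of these three functions
\begin{equation}\label{doub}
\int_Kf\le C\int f\eta .
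\end{equation}
Put $I=\int_K(F+d)>0$ and $J=\int_KEd^2$. Both are finite.

\smallskip\noindent{\sc First estimate.} Test the difference of the equations for $U$ and $W$ with $d\eta$. On $K\cap\{d>0\}$ we have
\[
U^q-A^{-1-q}W^q\ge(1-A^{-1-q})U^q\ge c>0 .
\]
Using \eqref{doub}, we obtain
\begin{equation}\label{I}
I\le C\sum_i\int_KG_i\,d .
\end{equation}

\noindent{\sc Second estimate.} Test the equation for $U$ with $Ud^2\eta$ and the equation for $W$ with $Wd^2\eta$. The absorption terms have the good sign, and $U,W$ are bounded on $K$. By \eqref{doub}, \eqref{pt} and Young's inequality,
\[
J\le C\sum_i\int_Km_i^{p_i-1}\big(d\,|\partial_id|+d^2\big)\le C(IJ)^{1/2}+\frac J2+C\int_Kd^2 .
\]
Since $d$ is bounded on $K$, this yields $J\le CI$.

\smallskip\noindent{\sc Conclusion.} For every $\delta>0$ there is $C_\delta$ such that
\[
G_i\le\delta(EF)^{1/2}+\delta+C_\delta F .
\]
If $m_i\ge C/\delta$, this follows from \eqref{pt}. If $m_i<C/\delta$ and $G_i>\delta$, the uniform continuity of $s\mapsto|s|^{p_i-2}s$ on bounded sets gives $|\partial_id|\ge1/C_\delta$, so $G_i\le C_\delta F$. Inserting the inequality in \eqref{I} and using $J\le CI$, we get
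\[
I\le C\big(\delta+C_\delta\max_Kd\big)\,I .
\]
Choose $\delta$ small, and then $A$ close to $A_0$. This gives $I=0$, a contradiction. Hence $A_0=1$ and $\underline V=\overline V$. Formula \eqref{min} is \eqref{two}.

Finally, let $u\not\equiv0$ be any invariant solution. It is unbounded near $0$. It is not in case (b), since no $U_k$ is invariant. So it is in case (c), and comparison outside the shrinking shells gives $u\ge U_k$ for all $k$. Thus $\underline V\le u\le\overline V$.
\end{proof}

Up to a constant factor, each function under the minimum in \eqref{min} solves the one-dimensional equation $(|f'|^{p_i-2}f')'=f^q$.

\section{Classification of isolated singularities}\label{s.main}

We can now state the main result.

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}, let $q>0$, and let $u$ be a nonnegative solution of \eqref{E}. If $p_N-1<q<q_c$, exactly one of the following holds.

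\smallskip
{\rm(R)} The function $u$ is bounded near $0$ and is a solution in $\Omega$.

{\rm(W)} For some $k\in(0,\infty)$ we have $u(x)/\Phi_k(x)\to1$ as $x\to0$, and $-\Dp u+u^q=k\delta_0$ in $\mathcal D'(\Omega)$.

{\rm(S)} The difference $u-V$ is bounded near $0$. In particular $u(x)/V(x)\to1$ as $x\to0$.
\smallskip

\noindent If $q\le p_N-1$, either {\rm(R)} or {\rm(W)} holds. If $q\ge q_c$, {\rm(R)} holds. In each range of $q$, all the listed behaviours occur, with every value of $k$.
\end{theorem}

\begin{proof}
Case (a) of Proposition \ref{alt} is (R). By Lemma \ref{flux}, case (b) is (W) and requires $q<q_c$. Lemma \ref{exist} and Theorem \ref{vss} provide the examples, and (S) excludes (R) and (W) because $V\ge U_k$ for all $k$.

It remains to study case (c). Let $Q$, $M$ and $v$ be as in \eqref{v}. Let $Z$ be any subsolution in $\Rp$ with $Z=O(\Phi)$ at $0$ and $Z\le m$ near $\partial Q$. Comparison between the shrinking shells and $\partial Q$ gives
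\begin{equation}\label{low}
Z\le u+m\qquad\mbox{in }Q .
\end{equation}

(i) Let $p_N-1<q<q_c$. Take $Z=U_k$, and let $m$ bound $V$ near $\partial Q$. Letting $k\to\infty$ gives $u\ge\underline V-m$. On the other hand $v\le\overline V$, so $u\le\overline V+M$ in $Q$. By Theorem \ref{vss}, this is (S).

(ii) Let $q\ge q_c$. Then $q>p_N-1$, and \eqref{exp} gives $1/b_i\le\theta/\sigma_i$ for all $i$. By Lemma \ref{KO} and \eqref{w}, $v\le C/\|x\|\le C\Phi$ near $0$. So (c) is impossible.

(iii) Let $q\le p_N-1$. Then $q<q_c$, and Lemma \ref{sub} gives $Z_1$ vanishing outside $\frac12Q$. For $t\ge1$ put
\[
Z(x)=t\,Z_1(\rho x),\qquad \rho_i=t^{(p_N-p_i)/p_i}\ge1 .
\]
By \eqref{scale}, $\Dp Z\ge t^{p_N-1-q}Z^q\ge Z^q$. Moreover $Z=O(\Phi)$ at $0$, and $Z$ vanishes outside $\frac12Q$. So $u\ge Z$ by \eqref{low}. Take $x^0\ne0$ on the $x_N$-axis with $Z_1(x^0)>0$. Since $\rho_N=1$, we have $Z(x^0)=tZ_1(x^0)$. As $Z$ is continuous and $t$ is arbitrary, $u$ is unbounded in every neighbourhood of $x^0$. This is impossible, so (c) does not occur.
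\end{proof}

Call $0$, $k$ or $\infty$ the \emph{strength} of the singularity in the cases (R), (W) or (S), respectively.

\begin{corollary}
{\rm(i)} Two solutions of the same strength differ by a bounded function near $0$.

{\rm(ii)} Let $0\in D\Subset\Omega$, and let $u_1,u_2$ have strengths $k_1\le k_2$. If they are continuous at the points of $\partial D$ and $u_1\le u_2$ there, then $u_1\le u_2$ in $D$.

{\rm(iii)} For $p_N-1<q<q_c$, the solutions in $\Rp$ are exactly $0$, the $U_k$ with $0<k<\infty$, and $V$.
\end{corollary}

\begin{proof}
If both strengths are zero, use Lemma \ref{comp}. Otherwise Lemma \ref{uniq} applies. For $k_2=\infty$ its assumption holds because $S_AV\ge AV$. In (iii) we use large balls and the decay at infinity.
\end{proof}

\section{The tail of exterior solutions}\label{s.tail}

The VSS also describes solutions far from their sources. The next result applies to every $U_k$, and to solutions of exterior problems that are continuous and positive on the boundary of a cube enclosing the hole.

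\begin{theorem}
Let $p_N-1<q<q_c$. Let $u$ be a solution outside a compact subset of a cube $Q$ centred at $0$, with $u\ge c>0$ near $\partial Q$. Then $u(x)/V(x)\to1$ as $|x|\to\infty$.
\end{theorem}

\begin{proof}
{\sc Lower bound.} Take a cube $Q'\Supset Q$ with $V\le c/2$ near $\partial Q'$. Comparison gives $U_k\le\Phi_{2k}+\max_{\partial Q'}|\Phi_{2k}|+c/2$ in $Q'$. So for small $k$ we have $U_k\le c$ near $\partial Q$, and hence $U_k\le u$ outside $Q$. By \eqref{TU},
\[
\frac{U_k}{V}(t^{-b}x)=\frac{U_{kt^{-\alpha}}(x)}{V(x)} .
\]
As $t\downarrow0$, the right side increases to $1$. It is lower semicontinuous, so by Dini's theorem the convergence is uniform on $\{\|x\|=1\}$. Thus $\liminf_{|x|\to\infty}u/V\ge1$.

\smallskip\noindent{\sc Upper bound.} By Lemma \ref{KO}, $m=\limsup_{|x|\to\infty}u/V$ is finite, and $u\le c$ outside some cube $(-R,R)^N\supset Q$. For $\ell>R$, comparison in $\{x_i<\ell\}\setminus\overline Q$ gives $u(x^\ell)\le u(x)$, with $x^\ell$ as in Lemma \ref{refl}. So $u$ is essentially nonincreasing in each variable in $(R,\infty)^N$, and likewise in the other orthants.

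Suppose that $m>1$. There are $t_n\to0$ and $z$ with $\|z\|=1$ such that $u_n=T_{t_n}u$ satisfies
\begin{equation}\label{peak}
\liminf_n\,\sup_Bu_n\ge mV(z)\qquad\mbox{for every neighbourhood $B$ of }z .
\end{equation}
After reflections we may assume that all $z_i\ge0$. Along a subsequence, $u_n$ converges a.e.\ and locally boundedly to a solution in $\Rp$, which is at most $V$.

Put $\mu=(m-1)V(z)$ and $H=mV(z)+\ve\mu/2$. Choose $\rho$ adapted to $\mu$ and so small that $mV<H$ on the closure of $z+Q(L\rho)$. Then $u_n\le H$ there for large $n$. By monotonicity, the supremum of $u_n$ over $\prod_i(z_i+\rho_i,z_i+3\rho_i)$ is at most its mean over $\prod_i(z_i+\rho_i/2,z_i+\rho_i)$, for large $n$. This mean is at most $V(z)+o(1)\le H-\mu$. Lemma \ref{growth} now gives $u_n\le mV(z)-\ve\mu/2$ in $z+Q(\rho)$, which contradicts \eqref{peak}.
\end{proof}

\section{Historical notes and related work}\label{s.hist}

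\noindent$\bullet$ For the Laplacian, removability is due to Brezis and V\'eron \cite{BV}, and the classification to V\'eron \cite{V81}, with another proof by Brezis and Oswald \cite{BO}. The strong singularity and its role at infinity appear in Thomas--Fermi theory, see Brezis and Lieb \cite{BL}. For the $p$-Laplacian, removability is due to V\'azquez and V\'eron \cite{VV} and the classification to Friedman and V\'eron \cite{FV}. The name of very singular solution comes from the parabolic theory \cite{BPT}.

\smallskip\noindent$\bullet$ For anisotropic equations without absorption, Namlyeyeva, Shishkov and Skrypnik \cite{NSS} obtained pointwise conditions for removability and estimates for source-type solutions. C\^\i rstea and V\'etois \cite{CV} constructed fundamental solutions and proved sharp upper bounds. The closest work on \eqref{E} is Skrypnik's \cite{Sk}, so the case $q\ge q_c$ of Theorem \ref{main} is not new. Our contribution is the range $q<q_c$, and above all Theorem \ref{vss}.

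\smallskip\noindent$\bullet$ Several of our tools have classical models. Lemma \ref{KO} follows Keller \cite{Ke} and Osserman \cite{Os}. Lemma \ref{growth} is a growth lemma of Landis type, and Lemma \ref{hopf} adapts Hopf's barrier. Choosing a best constant and rescaling is the method of Kichenassamy and V\'eron \cite{KV}. Aleksandrov's reflection in the coordinate directions was used for anisotropic diffusion by Feo, V\'azquez and Volzone \cite{FVV}. As mentioned, barriers of the form \eqref{Phi} appear in \cite{BK}.

\smallskip\noindent$\bullet$ For the anisotropic fast diffusion equation, V\'azquez \cite{Va} deduces a minimum formula like \eqref{min}, and the common tail of the fundamental solutions, from the scale invariance of their infinite-mass limit. We use that technique in \eqref{two} and in the lower bound of Section \ref{s.tail}.

\section{Comments and open problems}\label{s.com}

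\noindent{\bf Beyond (H2).} If (H1) holds and $q>p_N-1\ge q_c$, then every isolated singularity is removable. Indeed, now $\alpha<0$. Let $v$ be as in \eqref{v}. By Lemma \ref{KO} and \eqref{cac}, which do not use (H2), $X(T_tv)$ is bounded in $L^1_{loc}(\Rp)$. Let $\chi\ge0$ be smooth, zero near $0$ and equal to $1$ outside a bounded set. Testing with $\min\{v,1\}\chi(t^bx)$ gives
\[
\sum_i\int_{\{v<1\}}|\partial_iv|^{p_i}\chi(t^bx)\,dx\le t^\alpha\sum_i\int|X_i(T_tv)|\,|\partial_i\chi|\,dx\to0\qquad\mbox{as }t\to\infty .
\]
Hence $v=0$. For $q>p_N-1$ the classification is therefore complete under (H1) alone. We have not treated the case where (H2) fails and $q\le p_N-1$.

\head{The range $\bar p>N$.} Points then have positive capacity, and the proof of Lemma \ref{refl} breaks down. This range is not covered here.

\head{Other absorption terms.} Proposition \ref{alt} uses only that the absorption is nonnegative and nondecreasing, whereas Theorem \ref{vss} relies on its homogeneity. Is the strong singularity unique for every nondecreasing absorption?

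\head{Variable coefficients and changing sign.} The reflection argument needs an autonomous equation and a solution that is bounded below. We do not know a classification when either condition is dropped.

\end{document}
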